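\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Homological stability fails for Manin components}
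\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometric Manin's Conjecture predicts that, once the accumulating components have been discarded, the spaces of rational curves on a Fano variety satisfy homological stability and have about $q^{\dim}$ points over $\Fq$. We show that both predictions are false for the smooth Fano variety $\Hilb^{3}(\PP^{3})$. Every sufficiently positive nef class is represented by a unique Manin component. However, the second Betti number of its very free locus grows at least linearly along every ray in the interior of the nef cone, and for $q$ odd its number of $\Fq$-points exceeds $q^{\dim}$ by an unbounded factor. Both failures persist when one also imposes Peyre's freeness condition on the restricted tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety. When the ground field is $\Fq$, the $\Fq(t)$-points of $X$ are the $\Fq$-points of $\Mor(\PP^{1},X)$, and Manin's Conjecture becomes a question about the geometry of this space. Batyrev's heuristic \cite{Bat88} answers the question under two assumptions: the irreducible components should have the expected number and dimension, and each component $M$ should have roughly $q^{\dim M}$ points. Ellenberg and Venkatesh \cite{EV05} proposed homological stability as the explanation for the second assumption. Over $\mathbb{C}$ the expected limit is the homology of the space of continuous maps $S^{2} \to X$, following \cite{Segal79} and \cite{CJS00}. Theorems of this kind are known for projective space \cite{Segal79}, toric varieties \cite{Guest95}, affine hypersurfaces of low degree \cite{BS20}, and quartic del Pezzo surfaces \cite{DLTT25}, among others.

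Already for a cubic threefold some components must be set aside, since the multiple covers of lines form components of their own. Geometric Manin's Conjecture identifies the components to be discarded and predicts that the remaining ones, the Manin components, behave as Batyrev's heuristic requires. See \cite{LT19}, \cite{LRT23}, \cite{LT26}. The counting function in this conjecture accordingly gives each Manin component the weight $q^{\dim M}$.

The purpose of this paper is to show that the second assumption is false even for Manin components. The accumulating curves are not confined to components of their own. They also fill out more and more divisors inside the Manin component, and their restricted tangent bundles are too positive for Peyre's freeness condition to exclude them.

\bigskip

We use the following notion from \cite[Section 8]{LR23}.

\begin{definition} \label{defi:manin}
Let $M$ be an irreducible component of $\Mor(\PP^{1},X)$ over an algebraically closed field whose general member is free. We say that $M$ is \emph{pathological} if its geometric generic member lifts to a variety $Y$ equipped with a dominant generically finite morphism $Y \to X$ of degree greater than $1$. Otherwise we call $M$ a \emph{Manin component}.
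\end{definition}

Other definitions in the literature discard only the components that lift to certain special covers. A Manin component in our sense is therefore a Manin component for those definitions as well.

Our counterexample is the Hilbert scheme $X = \Hilb^{3}(\PP^{3})$, a smooth Fano variety of dimension $9$ and Picard rank $2$. We write curve classes as $\beta = (h,\delta)$, using coordinates in which $\Nef_{1}(X)$ is the first quadrant and $-K_{X} \cdot \beta = 4h + 3\delta$.

\begin{theorem} \label{theo:main1}
Let $X = \Hilb^{3}(\PP^{3})$ over $\mathbb{C}$ and let $\beta = (h,\delta)$ for integers $h \geq 4$ and $\delta \geq 5$.
\begin{enumerate}
\item There is exactly one Manin component $M_{\beta}$ of class $\beta$. It has the expected dimension $D = -K_{X} \cdot \beta + 9$.
\item If $M \subset M_{\beta}$ is an open subset containing all the very free curves in $M_{\beta}$, then
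\begin{equation*}
\dim H^{2D-2}_{c}(M,\QQ) \geq h - 4.
\end{equation*}
In particular, the free locus and the very free locus of $M_{\beta}$ both have $b_{2} \geq h-4$.
\item For a general point $x \in X$, the space $\{ f \in M_{\beta} \mid f(0) = x \}$ is smooth and connected and has $b_{2} \geq h - 5$.
\end{enumerate}
\end{theorem}

Each Betti number of the space of continuous maps $S^{2} \to X$ of class $\beta$, based or not, is bounded independently of $\beta$. Thus the comparison with continuous maps fails in degree $2$ for every class in a translate of the nef cone.

\begin{remark}
Beraldo \cite{Beraldo26} has shown that for any rationally connected variety the space of based rational curves becomes weakly equivalent to $\Omega^{2}X$ after taking a homotopy colimit under gluing with a suitable very free curve. Theorem \ref{theo:main1} shows that this limit need not be attained in large finite degree, even if one keeps only the Manin component.
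\end{remark}

The same geometry produces too many points over finite fields. By an \emph{interior cone} we mean a closed cone $\mathcal{K}$ such that $\mathcal{K} \smallsetminus \{0\}$ lies in the interior of $\Nef_{1}(X)$.

\begin{theorem} \label{theo:main2}
Let $X = \Hilb^{3}(\PP^{3})$ over $\Fq$ with $q$ odd. Then Theorem \ref{theo:main1}.(1) holds over $\overline{\mathbb{F}}_{q}$, and $M_{\beta}$ is defined over $\Fq$. For every interior cone $\mathcal{K}$ there is a constant $c>0$ such that
\begin{equation*}
\# M_{\beta}(\Fq) \geq c \, \frac{d}{\log d} \, q^{\dim M_{\beta}}
\end{equation*}
for all integral classes $\beta \in \mathcal{K}$ of sufficiently large anticanonical degree $d$.
\end{theorem}

By taking powers of $X$ one can make the excess larger than any given power of $d$; see Remark \ref{rema:products}.

\subsection{Peyre's freeness condition}

Peyre \cite{Peyre17} proposed a different way to remove accumulating points, which for rational curves is a condition on the restricted tangent bundle. Following \cite{LR23}, the \emph{minimal slope ratio} of a curve $f$ is the smallest degree of a summand of $f^{*}T_{X}$ divided by the slope of $f^{*}T_{X}$. We say that $f$ is \emph{$\epsilon$-liberated} if this ratio exceeds $\epsilon$, and we write $M^{\epsilon}$ for the locus of $\epsilon$-liberated curves in a component $M$.

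Sawin \cite{Sawin20} showed that freeness by itself does not remove enough points. In the geometric version of his example (\cite[Section 8]{LR23}) the offending curves form pathological components, and their classes lie on the boundary of the nef cone. It is natural to hope that all will be well if we apply three corrections at once: we keep only Manin components, we keep only the liberated curves in them, and we work with one interior class at a time as in the ``all the heights'' approach of \cite{Peyre21}. This is not the case.

\begin{theorem} \label{theo:main3}
Let $d$ denote the anticanonical degree of $\beta$.
\begin{enumerate}
\item Let $X = \Hilb^{3}(\PP^{3})$. For every interior cone $\mathcal{K}$ there is an $\epsilon > 0$ such that for all integral classes $\beta \in \mathcal{K}$ of sufficiently large degree we have
\begin{equation*}
b_{2}(M_{\beta}^{\epsilon}) \gg d \qquad \textrm{and} \qquad \# M_{\beta}^{\epsilon}(\Fq) \gg \frac{d}{\log d} \, q^{\dim M_{\beta}}
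\end{equation*}
over $\mathbb{C}$ and over $\Fq$ with $q$ odd, respectively. Conversely, every $\epsilon < 3/4$ has this property for some full-dimensional interior cone.
\item For every $\epsilon < 1$ there is a smooth complex Fano variety of Picard rank $2$ and a full-dimensional interior cone in which each integral class of sufficiently large degree has a unique Manin component $M_{\beta}$, and $b_{2}(M_{\beta}^{\epsilon}) \gg d$.
\end{enumerate}
\end{theorem}

For a variety of Picard rank $2$, Manin's Conjecture predicts on the order of $q^{d}d$ points of anticanonical degree at most $d$. Summing over classes we obtain:

\begin{corollary} \label{coro:total}
Let $X = \Hilb^{3}(\PP^{3})$ over $\Fq$ with $q$ odd and fix $\epsilon < 3/4$. The number of $\epsilon$-liberated morphisms $\PP^{1}_{\Fq} \to X$ of anticanonical degree at most $d$ which lie on Manin components is $\gg q^{d}d^{2}/\log d$.
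\end{corollary}

Thus the exceptional set in Manin's Conjecture over $\Fq(t)$ cannot be obtained by discarding pathological components and curves of small freeness. The extra points we construct all lie in a thin set, so our results are consistent with the thin set version of the conjecture. They are also consistent with the conjectural count of the Manin components themselves. We do not decide whether homological stability is restored by deleting the thin set from $M_{\beta}$. We do show that the open subset of $M_{\beta}$ where the triple cover described below is integral has at most $q^{\dim M_{\beta}}$ points, up to a logarithmic factor (Proposition \ref{prop:upper}).

\subsection{Reducible triple covers}

A rational curve on $\Hilb^{3}(\PP^{n})$ is a triple cover $C \to \PP^{1}$ together with a map $C \to \PP^{n}$. For a general member of the Manin component, $C$ is smooth and connected. Disconnected covers give pathological components. We study the intermediate case, in which $C$ consists of a section and a double cover meeting at one node. Such curves form divisors in the Manin component, and there is one divisor for each way of distributing the degree of $C \to \PP^{n}$ between the two components of $C$. The number of these divisors is linear in $\beta$. The main work is to show that they are almost independent in cohomology and that each has nearly its expected number of points, uniformly in $\beta$.

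The accumulation of reducible cycles on Hilbert schemes of points is familiar from \cite{LeRudulier19}, \cite{Manzateanu19} and \cite{Sawin20}. Our cohomological argument uses the many limits of a line bundle on a curve of compact type, as in the theory of limit linear series \cite{EH86}.

\section{Preliminaries}

Throughout we work over a field $k$ of characteristic different from $2$ and we fix an integer $n \geq 3$. In Sections 2 and 6 the implied constants depend only on $q$.

\subsection{Three points in projective space}

The Hilbert scheme $\Hilb^{3}(\PP^{n})$ is a smooth projective variety of dimension $3n$. Let $p: \mathcal{Z} \to \Hilb^{3}(\PP^{n})$ be the universal subscheme and set
\begin{equation*}
\VV_{j} = p_{*}\OO_{\mathcal{Z}}(j), \qquad A = c_{1}(\VV_{1}), \qquad B = -c_{1}(\VV_{0}).
\end{equation*}
We recall some standard facts. The classes $A$ and $B$ form a basis of $N^{1}$, and both $A$ and $2B$ are effective. The class $A+B$ is pulled back from an ample class on the symmetric product, and $2A+B = c_{1}(\VV_{2})$ is globally generated. Thus these two classes are nef. The anticanonical class is
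\begin{equation} \label{eq:canonical}
-K = (n+1)(A+B) - (n-2)B = (n+1)A + 3B.
\end{equation}

Let $U \subset \Hilb^{3}(\PP^{n})$ be the open set of subschemes which are Gorenstein and are not contained in a line. The collinear subschemes have codimension $n-1$ and the non-Gorenstein subschemes have codimension $4$.

\begin{definition}
A \emph{model} is a smooth projective variety $X$ containing $U$ as an open subset whose complement has codimension at least $2$.
\end{definition}

The classes $A,B$ and Equation \eqref{eq:canonical} make sense on every model. We identify a curve class $\beta$ with the pair $(h,\delta) = (A \cdot \beta, B \cdot \beta)$.

\begin{example}
The Hilbert scheme is a model. When $n=3$ we have $-K = 2(A+B) + (2A+B)$. This is a positive combination of two independent nef classes in a space of dimension $2$, so $\Hilb^{3}(\PP^{3})$ is Fano.
\end{example}

\begin{example} \label{exam:largen}
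Let $k = \mathbb{C}$. By \cite{Drezet88}, $\Hilb^{3}(\PP^{2})$ is the blow-up of a smooth projective sixfold $N$ along the dual plane, and the exceptional divisor is the locus of collinear subschemes. This contraction is $\mathrm{PGL}_{3}$-equivariant. Let $X_{n}$ be the associated $N$-bundle over the Grassmannian of planes in $\PP^{n}$. Then $X_{n}$ is a model.

On $X_{n}$ the class $A$ is the pullback of the Pl\"ucker class. The net of conics through a collinear subscheme of a plane depends only on the line containing it. Hence $\VV_{2}|_{U}$ extends to a globally generated bundle on $X_{n}$, and $2A+B$ is nef. Since $-K = (n-5)A + 3(2A+B)$, the variety $X_{n}$ is Fano for $n \geq 6$.
\end{example}

\subsection{Vector bundles on the line}

For a vector bundle $\VV$ on $\PP^{1}$ we let $\mu_{\min}(\VV)$ denote the smallest degree of a summand. Thus $\mu_{\min}(\VV) \geq m$ if and only if $H^{1}(\VV(-m-1)) = 0$.

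\begin{lemma} \label{lemm:surjections}
Let $\VV$ be a rank $3$ bundle on $\PP^{1}$ with $\mu_{\min}(\VV) \geq 1$. Then there is a surjection $\OO^{\oplus n+1} \to \VV$. If $k = \Fq$, the surjections make up a proportion at least $(1-q^{-1})^{6}$ of all homomorphisms.
\end{lemma}

\begin{proof}
Write $\VV = \OO(a_{1}) \oplus \OO(a_{2}) \oplus \OO(a_{3})$ with $a_{1} \leq a_{2} \leq a_{3}$. We choose the three components of the map in order. Suppose the map to $\bigoplus_{j<i} \OO(a_{j})$ is surjective with kernel $\mathcal{N}$. We need the $i$th component to restrict to a nowhere vanishing section of $\mathcal{N}^{\vee}(a_{i})$. The restriction map $\Hom(\OO^{\oplus n+1},\OO(a_{i})) \to H^{0}(\mathcal{N}^{\vee}(a_{i}))$ is surjective, because $H^{1}(\OO(a_{i}-a_{j})) = 0$ for $j<i$. The bundle $\mathcal{N}^{\vee}(a_{i})$ is a sum of at least two line bundles, all of positive degree. It is therefore enough that two binary forms of given positive degrees have no common zero. Such pairs exist over any field, and over $\Fq$ their proportion is $(1-q^{-1})(1-q^{-2})$.
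\end{proof}

\subsection{Class numbers}

We will use the following well-known consequence of the Weil bounds.

\begin{lemma} \label{lemm:classnumber}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $\Fq$ which has a morphism of degree at most $3$ to $\PP^{1}$. Then
\begin{equation*}
\frac{q^{g}}{\log (g+2)} \ll \# \Pic^{0}(C) \ll q^{g} \log^{2}(g+2).
\end{equation*}
\end{lemma}

\begin{proof}
Set $N_{r} = \# C(\mathbb{F}_{q^{r}})$. The functional equation of the zeta function gives
\begin{equation*}
\log \frac{\# \Pic^{0}(C)}{q^{g}} = \sum_{r \geq 1} \frac{N_{r} - q^{r} - 1}{r q^{r}}.
\end{equation*}
Let $R = \lceil 2 \log_{q}(g+2) \rceil$. Since $|N_{r} - q^{r} - 1| \leq 2g q^{r/2}$, the terms with $r > R$ contribute $O(1)$. Since $0 \leq N_{r} \leq 3(q^{r}+1)$, the sum of the remaining terms lies between $-\log R + O(1)$ and $2 \log R + O(1)$.
\end{proof}

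\section{Rational curves and triple covers} \label{sect:covers}

From now on $X$ is a model and $\beta = (h,\delta)$ is an integral class with $h \geq 4$ and $\delta \geq 5$. We set $g = \delta - 2$. The expected dimension of $\Mor(\PP^{1},X)$ in the class $\beta$ is
\begin{equation} \label{eq:dimension}
D = (n+1)h + 3\delta + 3n = (n+1)(h+3) + 3g + 3.
\end{equation}

\subsection{Restricted tangent bundles}

By a \emph{triple cover} we mean a finite flat Gorenstein morphism $\pi: C \to \PP^{1}$ of degree $3$. For a line bundle $L$ on $C$ we write $L(j) = L \otimes \pi^{*}\OO(j)$.

A subscheme $Z \subset \PP^{n}$ of length $3$ is non-collinear exactly when the linear forms surject onto $H^{0}(\OO_{Z}(1))$. Pulling back the universal subscheme, we see that morphisms $f: \PP^{1} \to U$ of class $\beta$ correspond to isomorphism classes of triples $(\pi,L,s)$ where
\begin{itemize}
\item $\pi: C \to \PP^{1}$ is a triple cover with $\deg \pi_{*}\OO_{C} = -\delta$, so that $C$ has arithmetic genus $g$,
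\item $L$ is a line bundle on $C$ of degree $h + \delta$, so that $\deg \pi_{*}L = h$, and
\item $s: \OO^{\oplus n+1} \to \pi_{*}L$ is a surjection.
\end{itemize}
This correspondence is compatible with families, and the triples have no automorphisms. Since $\pi_{*}L$ is globally generated, we always have $H^{1}(L) = 0$ and $h^{0}(L) = h+3$.

\begin{lemma} \label{lemm:free}
Let $f = (\pi,L,s)$ and suppose that $\pi$ is generically \'etale. Then
\begin{equation*}
\mu_{\min}(f^{*}T_{X}) \geq \mu_{\min}(\pi_{*}L).
\end{equation*}
In particular $f$ is free, and $\Mor(\PP^{1},X)$ is smooth of dimension $D$ at $f$.
\end{lemma}

\begin{proof}
The tangent bundle of $U$ is the pushforward of the normal bundle of $\mathcal{Z}$. The Euler sequence therefore gives maps $\VV_{1}^{\oplus n+1} \to p_{*}(T_{\PP^{n}}|_{\mathcal{Z}}) \to T_{U}$ on $U$, and their composition is surjective at every reduced subscheme. Pulling back by $f$ gives a generically surjective map $(\pi_{*}L)^{\oplus n+1} \to f^{*}T_{X}$. Thus each summand of $f^{*}T_{X}$ receives a non-zero map from $\pi_{*}L$.
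\end{proof}

\subsection{Integral covers}

Over any base, triple covers are equivalent to pairs $(E,F)$ where $E$ is a rank $2$ bundle and $F$ is a nowhere vanishing section of $\Sym^{3}E \otimes \det E^{\vee}$ (see \cite{CE96}, \cite{Wood11}). Here $E^{\vee} = \pi_{*}\OO_{C}/\OO$, and $C$ is the zero locus of $F$ in $\PP(E)$. In our situation $E = \OO(e_{1}) \oplus \OO(e_{2})$ with $e_{1} \leq e_{2}$ and $e_{1}+e_{2} = \delta$. The four coefficients of the binary cubic $F$ have degrees
\begin{equation} \label{eq:coefficients}
2e_{1} - e_{2} \leq e_{1} \leq e_{2} \leq 2e_{2}-e_{1}.
\end{equation}
If the first of these is negative then $F$ has a linear factor. Thus when $C$ is geometrically integral we have
\begin{equation} \label{eq:unobstructed}
h^{1}(\Sym^{3}E \otimes \det E^{\vee}) = 0, \qquad h^{0}(\Sym^{3}E \otimes \det E^{\vee}) = 2\delta + 4.
\end{equation}

Let $M_{\beta}^{int} \subset \Mor(\PP^{1},U)$ denote the open set of curves of class $\beta$ for which $C$ is geometrically integral.

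\begin{lemma} \label{lemm:irreducible}
If $M_{\beta}^{int}$ is non-empty then it is smooth and geometrically irreducible, and its general member has $e_{2} - e_{1} \leq 1$.
\end{lemma}

\begin{proof}
The stack of rank $2$ bundles of degree $\delta$ on $\PP^{1}$ is smooth and geometrically irreducible, and the bundles with $e_{2}-e_{1} \leq 1$ are dense in it. By Equation \eqref{eq:unobstructed}, the stack of integral triple covers is open in a vector bundle over an open substack of it. The relative Picard stack in degree $h+\delta$ is smooth over the stack of integral covers, with geometrically irreducible fibers. Finally, $M_{\beta}^{int}$ is open in a vector bundle over the open substack where $H^{1}(L) = 0$. Each of these morphisms is smooth and its non-empty geometric fibers are irreducible, which proves the lemma.
\end{proof}

\subsection{Split covers}

\begin{definition}
A triple cover $C \to \PP^{1}$ is \emph{split} if $C = C_{1} \cup C_{2}$, where $C_{1}$ maps isomorphically to $\PP^{1}$, the curve $C_{2}$ is a smooth connected double cover, and $C_{1}$ and $C_{2}$ meet at a single node $P$. A curve $f = (\pi,L,s)$ is \emph{split of type $a$} if $\pi$ is split and $\deg L|_{C_{1}} = a$.
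\end{definition}

For a split curve of class $\beta$ the genus of $C_{2}$ is $g$. Conversely, any smooth double cover $C_{2}$ of genus $g$ and any $P \in C_{2}(k)$ determine a split cover by gluing. A line bundle $L$ on it is determined by $a$ and by $L_{2} = L|_{C_{2}}$.

\begin{lemma} \label{lemm:splitexist}
Let $\pi$ be a split cover of arithmetic genus $g$ and let $m \geq 1$. Let $L$ be a line bundle of degree $h+\delta$ with $\deg L|_{C_{1}} = a$. Then
\begin{equation*}
\deg L_{2}(-m-1) = g + h - 2m - a.
\end{equation*}
If $a \geq m+1$ and $H^{1}(C_{2},L_{2}(-m-1)) = 0$, then $\mu_{\min}(\pi_{*}L) \geq m$.

In particular, if $k$ is algebraically closed and $m+1 \leq a \leq h-2m+1$, then there is a split curve $(\pi,L,s)$ of type $a$ with $\mu_{\min}(\pi_{*}L) \geq m$.
\end{lemma}

\begin{proof}
The degree is $h + \delta - a - 2(m+1)$, as claimed. The bound on $\mu_{\min}$ follows from the exact sequence
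\begin{equation*}
0 \to \OO(a-1) \to \pi_{*}L \to \pi_{*}L_{2} \to 0.
\end{equation*}
If $a \leq h-2m+1$ then $L_{2}(-m-1)$ has degree at least $g-1$, so its $H^{1}$ vanishes for general $L_{2}$. Lemma \ref{lemm:surjections} then provides $s$.
\end{proof}

\begin{proposition} \label{prop:smoothing}
Suppose that $k$ is algebraically closed and that $f$ is a split curve of class $\beta$ and type $a$. In a neighborhood of $f$ in $\Mor(\PP^{1},X)$, the curves with singular triple cover form a hypersurface, and all of them are split of type $a$. The other curves in this neighborhood have smooth connected triple covers.
\end{proposition}

\begin{proof}
By Lemma \ref{lemm:free}, $\Mor(\PP^{1},X)$ is smooth of dimension $D$ at $f$. Near $f$ the triple cover is connected and has at most one singular point, which is a node. The locus where the node persists is locally defined by one equation. Over this locus we can normalize the family along the node to obtain a smooth proper family. Its number of components and the degrees of $\pi$ and $L$ on them are locally constant. Thus the locus consists of split curves of type $a$.

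It remains to see that the equation is not identically zero. A split curve of type $a$ depends on $2g+2$ parameters for the double cover, one for $P$, $g$ for $L_{2}$, and $(n+1)(h+3)-1$ for $s$ up to scaling. By Equation \eqref{eq:dimension} the total is $D-1$.
\end{proof}

Applying Lemma \ref{lemm:splitexist} with $m=1$ and smoothing, we see that $M_{\beta}^{int}$ is non-empty and that its general member has $C$ smooth and $\mu_{\min}(\pi_{*}L) \geq 1$. By Lemma \ref{lemm:free} such a curve is very free. Since $A$ and $2B$ are effective, it follows that $\Nef_{1}(X)$ is the quadrant $h,\delta \geq 0$.

\begin{definition}
We let $M_{\beta}$ denote the closure of $M_{\beta}^{int}$ in $\Mor(\PP^{1},X)$. For $m \geq 1$ we let $M_{\beta}(m) \subset M_{\beta}$ denote the open subset where $\mu_{\min}(f^{*}T_{X}) \geq m$.
\end{definition}

Thus $M_{\beta}$ is a geometrically irreducible component of dimension $D$ defined over $k$, and $M_{\beta}(m)$ is smooth. By Proposition \ref{prop:smoothing}, \emph{every split curve of class $\beta$ lies in $M_{\beta}$}.

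\section{Factoring covers}

In this section $k$ is algebraically closed. We show that $M_{\beta}$ is the only Manin component in its class, using the following criterion.

\begin{lemma} \label{lemm:criterion}
Let $V$ be a smooth projective variety and let $M$ be a component of $\Mor(\PP^{1},V)$ whose general member is very free. Suppose that the general fiber of the map $M \to V \times V$ given by $f \mapsto (f(0),f(\infty))$ is irreducible. Then $M$ is not pathological.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k(M)$. The geometric generic member of $M$ embeds $K = k(V)$ in $\Omega(t)$, and we must show that $K$ is algebraically closed in $\Omega(t)$. It suffices to show that an element $u \in \Omega(t)$ lies in $K$ in two cases: when $u$ is separable algebraic over $K$, and when $k$ has characteristic $\ell > 0$ and $u^{\ell} \in K$.

In the second case set $v = u^{\ell}$. If $u \notin K$ then $dv$ is a non-zero rational $1$-form on $V$, while $\partial v/\partial t = 0$. This is impossible, because very freeness implies that $f \mapsto (f(0),f'(0))$ is a dominant map from $M$ to the tangent bundle of $V$.

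In the first case let $\Phi$ be the minimal polynomial of $u$. Evaluation at $0$ and at $\infty$ identifies $K$ with subfields $K_{0}, K_{\infty} \subset k(M)$. Every non-zero element of $K$ is a unit at $t = 0$ and at $t = \infty$. Hence the roots of $\Phi$ in $\Omega(t)$ are regular at these points, and distinct roots take distinct values there. By hypothesis $K_{0}K_{\infty} = k(V \times V)$ is separably closed in $k(M)$. It follows that $\Aut(\Omega/k(M))$ surjects onto the product of the absolute Galois groups of $K_{0}$ and $K_{\infty}$. We can therefore choose $\sigma \in \Aut(\Omega/k(M))$ which fixes $u(0)$ and sends $u(\infty)$ to any prescribed conjugate over $K_{\infty}$. Then $\sigma(u)$ is a root of $\Phi$ with the same value as $u$ at $0$, so $\sigma(u) = u$. Thus $u(\infty)$ has no other conjugates and $\Phi$ has degree $1$.
\end{proof}

\begin{proposition} \label{prop:manin}
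The general fiber of the two-point evaluation map $M_{\beta} \to X \times X$ is irreducible, and $M_{\beta}$ is the unique Manin component of class $\beta$.
\end{proposition}

\begin{proof}
For the first claim we may pass to the dense open subset of $M_{\beta}^{int}$ where $C$ is smooth, $e_{2}-e_{1} \leq 1$, and $\mu_{\min}(\pi_{*}L) \geq 1$. Fix two general subschemes $\{z_{1},z_{2},z_{3}\}$ and $\{z_{4},z_{5},z_{6}\}$. We will construct an irreducible space that surjects onto the fiber over this pair.

Fix the bundle $E$ of degree $\delta$ with $e_{2}-e_{1} \leq 1$. Since $\delta \geq 5$, the degrees in Equation \eqref{eq:coefficients} are positive. Thus the linear map taking $F$ to its restrictions over $0$ and $\infty$ is surjective. The variety of binary cubics with three distinct ordered roots is irreducible. Consequently there is an irreducible variety parametrizing the forms $F$ which define a smooth connected cover \'etale over $0$ and $\infty$, together with orderings $P_{1},P_{2},P_{3}$ and $P_{4},P_{5},P_{6}$ of the two fibers.

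The line bundles $L$ with $\mu_{\min}(\pi_{*}L) \geq 1$ form an irreducible open substack of the relative Picard stack over this variety. For such an $L$, the restriction of $H^{0}(L)$ to the six points $P_{i}$ is surjective. Hence the maps $s$ whose value at each $P_{i}$ lies in the line corresponding to $z_{i}$ form a vector bundle. The open subset where $s$ is surjective is irreducible and maps onto the fiber. This proves the first claim, and $M_{\beta}$ is a Manin component by Lemma \ref{lemm:criterion}.

Now let $M \neq M_{\beta}$ be a component of class $\beta$ whose general member is free. By \cite[II.3.7]{Kollar96} its geometric generic member has image in $U$. The corresponding triple cover is not integral, so one of its reduced components has degree $1$ over $\PP^{1}$. This gives a lift to $\mathcal{Z}|_{U}$, which is a variety of degree $3$ over $U$. Thus $M$ is pathological.
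\end{proof}

\section{Cohomology of the Manin component}

In this section $k = \mathbb{C}$ and cohomology has rational coefficients. Let $O \subset U$ denote the open $\mathrm{PGL}_{n+1}$-orbit, which consists of the reduced non-collinear triples, and set $M_{\beta}^{O} = \{ f \in M_{\beta} \mid f(0) \in O\}$.

Fix $m \geq 1$ with $3m < h$ and set $I = \{ m+1, \ldots, h-2m+1 \}$. For $a \in I$ let $S_{a} \subset M_{\beta}$ be the closure of the locus of split curves of type $a$. By Lemma \ref{lemm:splitexist} and Proposition \ref{prop:smoothing} it is a non-zero divisor.

\begin{theorem} \label{theo:independent}
The classes of the divisors $S_{a}$ for $a \in I$ span a subspace of dimension at least $h - 3m - 1$ in $H^{2}(M_{\beta}(m) \cap M_{\beta}^{O})$.
\end{theorem}

Disjoint divisors on an open variety can easily be homologous, so counting them is not enough. We will test the $S_{a}$ against the space of all curves lying over a single smoothing of a split cover.

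\begin{proof}
\textbf{Step 1: the test space.} Choose a split curve whose triple cover is \'etale over $0$. By Proposition \ref{prop:smoothing} it moves in an algebraic one-parameter family with generically smooth triple cover. Restricting to a small disk $\Delta$, we obtain a family of triple covers $\mathcal{C} \to \PP^{1} \times \Delta$, all \'etale over $0 \in \PP^{1}$. The central fiber $\mathcal{C}_{0} = C_{1} \cup C_{2}$ is split, and $\mathcal{C}_{\tau}$ is smooth and connected for $\tau \neq 0$.

Let $W$ parametrize the following data: a point $\tau \in \Delta$, a curve $f = (\pi,L,s)$ of class $\beta$ with $\mu_{\min}(\pi_{*}L) \geq m$, and an isomorphism of its triple cover with $\mathcal{C}_{\tau}$. When $\tau = 0$ we also require the type of $f$ to lie in $I$, which is an open condition. Line bundles on curves are unobstructed and $H^{1}(L) = 0$, so $W$ is a complex manifold and $W \to \Delta$ is a submersion. Its central fiber $W_{0}$ is a disjoint union of smooth hypersurfaces $W_{0,a}$ indexed by the type $a \in I$. Each of these is non-empty by Lemma \ref{lemm:splitexist}.

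By Lemma \ref{lemm:free} we have a map $\rho: W \to M_{\beta}(m) \cap M_{\beta}^{O}$, and by Proposition \ref{prop:smoothing} we have $\rho^{-1}(S_{a}) = W_{0,a}$. The divisors $\rho^{*}S_{a}$ are non-zero and have disjoint supports, so they define linearly independent elements of $H^{0}(W_{0})$. Set $W^{*} = W \smallsetminus W_{0}$ and consider the Gysin sequence
\begin{equation*}
0 \to H^{1}(W) \to H^{1}(W^{*}) \to H^{0}(W_{0}) \to H^{2}(W).
\end{equation*}
Since $|I| = h-3m+1$, it suffices to prove that $b_{1}(W^{*}) - b_{1}(W) \leq 2$.

\medskip

\textbf{Step 2: $b_{1}(W^{*}) \leq 2g+2$.} Fix $\tau \neq 0$ and let $J_{\tau} = \Pic^{h+\delta}(\mathcal{C}_{\tau})$. Let $J_{\tau}^{\circ} \subset J_{\tau}$ be the open set where $\mu_{\min}(\pi_{*}L) \geq m$. The line bundle $L(-m-1)$ has degree $g - 1 + (h-3m) \geq g$. If its $H^{1}$ is non-zero then its Serre dual is effective of degree at most $g-2$. Thus the complement of $J_{\tau}^{\circ}$ has codimension at least $2$, and $H^{1}(J_{\tau}^{\circ}) = H^{1}(J_{\tau})$.

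The fiber $W_{\tau}$ is open in the projective bundle over $J_{\tau}^{\circ}$ parametrizing non-zero maps $s: \OO^{\oplus n+1} \to \pi_{*}L$ up to scaling. A map $s$ fails to be surjective exactly when its image in some fiber of $\pi_{*}L$ lies in some hyperplane. For a given fiber and hyperplane this is a system of $n+1$ independent linear conditions, since $\pi_{*}L$ is globally generated. Hence the complement of $W_{\tau}$ is the image of a projective bundle over an irreducible variety, and is irreducible. We conclude that $H^{1}(J_{\tau}) \to H^{1}(W_{\tau})$ is injective with cokernel of dimension at most $1$.

Since our family is algebraic, after shrinking $\Delta$ we may assume that $W^{*}$ is a topological fiber bundle over the punctured disk. Its fiber is connected, so
\begin{equation*}
b_{1}(W^{*}) \leq 1 + b_{1}(W_{\tau}) \leq 2g+2.
\end{equation*}

\medskip

\textbf{Step 3: $b_{1}(W) \geq 2g$.} The curve $\mathcal{C}_{0}$ is of compact type. Thus the $J_{\tau}$ extend to a smooth proper family $J \to \Delta$ whose central fiber parametrizes the line bundles of degree $0$ on $C_{1}$ and degree $h+\delta$ on $C_{2}$. Near the node, $\mathcal{C}$ has an equation $xy = \tau^{r}$ for some $r \geq 1$. The divisor $rC_{1}$ is Cartier, and it has degree $-1$ on $C_{1}$ and degree $1$ on $C_{2}$.

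On the open set $W^{*} \cup W_{0,a}$, we define a map to $J$ by
\begin{equation*}
(\pi,L,s) \mapsto L \otimes \OO_{\mathcal{C}}(arC_{1})|_{\mathcal{C}_{\tau}}.
\end{equation*}
The twist is trivial for $\tau \neq 0$, so these maps glue to a holomorphic map $W \to J$. We have $H^{1}(J) = H^{1}(J_{\tau})$, and by Step 2 the composition $H^{1}(J) \to H^{1}(W) \to H^{1}(W_{\tau})$ is injective. Thus $b_{1}(W) \geq 2g$.
\end{proof}

\begin{corollary} \label{coro:betti}
Let $M \subset M_{\beta}$ be an open subset containing $M_{\beta}(m) \cap M_{\beta}^{O}$. Then
\begin{equation*}
\dim H_{c}^{2D-2}(M) \geq h-3m-1.
\end{equation*}
If $M$ is smooth, then $b_{2}(M) \geq h-3m-1$.
\end{corollary}

\begin{proof}
The divisors $S_{a}$ have classes in the Borel--Moore homology group $H^{BM}_{2D-2}(M)$, which is dual to $H_{c}^{2D-2}(M)$. They restrict to the classes in Theorem \ref{theo:independent}. The last statement is Poincar\'e duality.
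\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main1}:]
(1) is Proposition \ref{prop:manin}, and (2) is Corollary \ref{coro:betti} with $m=1$.

For (3), let $x \in O$ and let $M_{x}$ denote the space in question. Since $\mathrm{PGL}_{4}$ acts on $X$ with open orbit $O$, every curve meeting $O$ is free. Thus $M_{\beta}^{O}$ is smooth, and evaluation at $0$ makes it a fiber bundle over $O$ with smooth fiber $M_{x}$. The fiber is connected by Proposition \ref{prop:manin}. The orbit $O$ is the quotient by a free action of the symmetric group of an open subset of $(\PP^{3})^{3}$ whose complement has codimension $2$. So $\pi_{1}(O)$ is finite and $b_{2}(O) = 1$. In particular every rational local system on $O$ has vanishing $H^{1}$. The Leray spectral sequence now gives $b_{2}(M_{\beta}^{O}) \leq 1 + b_{2}(M_{x})$, and the left hand side is at least $h-4$ by Corollary \ref{coro:betti}.
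\end{proof}

\section{Points over finite fields}

In this section $k = \Fq$ with $q$ odd. We first count split curves.

\begin{theorem} \label{theo:lower}
There is a constant $c_{0} > 0$ depending only on $q$ such that if $m \geq 1$ and $h - 3m \geq c_{0} \log \delta$, then
\begin{equation*}
\# M_{\beta}(m)(\Fq) \gg \frac{h-3m}{\log \delta} \, q^{D}.
\end{equation*}
The same bound holds for the number of split curves in $M_{\beta}(m)(\Fq)$.
\end{theorem}

\begin{proof}
There are $q^{2g+2}(1-q^{-1})$ monic squarefree polynomials $G \in \Fq[t]$ of degree $2g+2$. For each one, let $C_{2}$ be the smooth double cover $y^{2} = G(t)$ and let $P$ be one of its two rational points over $\infty$. The resulting split covers are pairwise non-isomorphic. They have no non-trivial automorphisms, since the involution of $C_{2}$ moves $P$.

Fix one of these covers and an integer $a \geq m+1$, and set $j = h-2m-a$. By Lemma \ref{lemm:classnumber} there are $\gg q^{g}/\log \delta$ line bundles $L_{2}$ of degree $h+\delta-a$ on $C_{2}$. If $H^{1}(L_{2}(-m-1)) \neq 0$, then by Lemma \ref{lemm:splitexist} the Serre dual of $L_{2}(-m-1)$ is effective of degree $g-2-j$. Comparing Euler factors shows that the zeta function of $C_{2}$ is dominated coefficient by coefficient by the square of the zeta function of $\PP^{1}$. So $C_{2}$ has $O((r+1)q^{r})$ effective divisors of degree $r$, and for $j \geq 0$ only $O(gq^{g-j})$ of the line bundles $L_{2}$ have $H^{1}(L_{2}(-m-1)) \neq 0$.

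Thus there is a constant $c_{1} \geq 1$ such that whenever $j \geq c_{1} \log \delta$, we have $\mu_{\min}(\pi_{*}L) \geq m$ for $\gg q^{g}/\log \delta$ line bundles $L$ of type $a$. If $c_{0}$ is sufficiently large, at least $(h-3m)/2$ integers $a$ satisfy both $a \geq m+1$ and $j \geq c_{1}\log \delta$.

By Lemma \ref{lemm:surjections}, each such $L$ admits $\gg q^{(n+1)(h+3)}$ surjections $s$ up to scaling. All of these choices give distinct split curves, and they lie in $M_{\beta}(m)$ by Lemma \ref{lemm:free} and Proposition \ref{prop:smoothing}. Their number is
\begin{equation*}
\gg q^{2g+2} \cdot (h-3m) \cdot \frac{q^{g}}{\log \delta} \cdot q^{(n+1)(h+3)},
\end{equation*}
and we conclude by Equation \eqref{eq:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main2}:]
The first statement follows from Section \ref{sect:covers} and Proposition \ref{prop:manin}. In an interior cone both $h$ and $\delta$ are comparable to $d$, so the estimate follows from Theorem \ref{theo:lower} with $m=1$.
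\end{proof}

The component $C_{1}$ lifts every split curve to $\mathcal{Z}$, so the points counted above lie in a thin subset of $X(\Fq(t))$. The next result shows that in an interior cone they outnumber the points of the dense open subset $M_{\beta}^{int}$ by a factor of at least a constant times $d/(\log d)^{4}$.

\begin{proposition} \label{prop:upper}
We have $\# M_{\beta}^{int}(\Fq) \ll (\log \delta)^{3} q^{D}$.
\end{proposition}

\begin{proof}
Let $C$ be a geometrically integral triple cover with normalization $\widetilde{C}$ of genus $\widetilde{g}$. Then
\begin{equation*}
\# \Pic^{0}(C) = \# \Pic^{0}(\widetilde{C}) \prod_{x} [\widetilde{\OO}_{x}^{\times} : \OO_{x}^{\times}],
\end{equation*}
where $x$ runs over the singular points and we use completed local rings. Comparing Haar measures shows that the factor at $x$ is at most $[\widetilde{\OO}_{x}:\OO_{x}] \, (1 - q^{-\deg x})^{-1}$. The product of the indices $[\widetilde{\OO}_{x}:\OO_{x}]$ is $q^{g - \widetilde{g}}$.

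A singular point has multiplicity at least $2$ in its fiber, so each fiber contains at most one. The singular points therefore lie over distinct closed points of $\PP^{1}$, and there are at most $g$ of them. By Mertens' estimate $\prod_{x} (1-q^{-\deg x})^{-1} \ll \log \delta$. Together with Lemma \ref{lemm:classnumber} this gives $\#\Pic^{0}(C) \ll q^{g}(\log \delta)^{3}$.

By Equation \eqref{eq:unobstructed}, the number of geometrically integral triple covers, each weighted by the inverse of its number of automorphisms, is at most $\sum_{E} q^{2\delta+4}/\#\Aut(E)$. This is $O(q^{2\delta})$ since $\#\Aut(E) \geq q^{e_{2}-e_{1}}$. For each cover and each $L$ there are at most $q^{(n+1)(h+3)}$ choices of $s$. Multiplying these three bounds proves the claim.
\end{proof}

\begin{remark} \label{rema:products}
Let $X = \Hilb^{3}(\PP^{3})$ and consider the Fano variety $X^{r}$. By Lemma \ref{lemm:criterion} and Proposition \ref{prop:manin}, the product $M = M_{\beta_{1}} \times \cdots \times M_{\beta_{r}}$ is a Manin component. In any interior cone, Theorem \ref{theo:main2} shows that $\#M(\Fq)/q^{\dim M}$ grows at least like $(d/\log d)^{r}$. Over $\mathbb{C}$, the K\"unneth formula shows that $b_{2r}$ of its very free locus grows at least like $d^{r}$.
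\end{remark}

\section{Minimal slope ratio}

It remains to translate the condition $\mu_{\min}(f^{*}T_{X}) \geq m$ into Peyre's terms. For a non-zero nef class $\beta = (h,\delta)$ on a model, define
\begin{equation*}
\lambda(\beta) = \frac{nh}{(n+1)h + 3\delta}.
\end{equation*}
This number depends only on the ray through $\beta$. It is positive in the interior of the nef cone, and it tends to $n/(n+1)$ as $\delta/h \to 0$.

\begin{theorem} \label{theo:liberated}
Let $X$ be a model and let $\mathcal{K}$ be an interior cone. Suppose that $0 \leq \epsilon < \lambda(\beta)$ for every non-zero $\beta \in \mathcal{K}$. Then for all integral classes $\beta \in \mathcal{K}$ of sufficiently large anticanonical degree $d$ we have:
\begin{enumerate}
\item $b_{2}(M_{\beta}^{\epsilon}) \gg d$ if $k = \mathbb{C}$;
\item $\# M_{\beta}^{\epsilon}(\Fq) \gg (d/\log d) \, q^{D}$ if $k = \Fq$.
\end{enumerate}
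The implied constants are independent of $\beta$.
\end{theorem}

\begin{proof}
By compactness there is an $\eta \in (0,1)$ such that $(1-\eta)\lambda > \epsilon$ on $\mathcal{K} \smallsetminus \{0\}$. Set $m = \lceil (1-\eta)h/3 \rceil$. By Equation \eqref{eq:canonical} the slope of $f^{*}T_{X}$ is $((n+1)h + 3\delta)/3n$. Thus every curve in $M_{\beta}(m)$ has minimal slope ratio at least $(1-\eta)\lambda(\beta)$, and $M_{\beta}^{\epsilon}$ is a smooth open subset containing $M_{\beta}(m)$. Since $h - 3m \geq \eta h - 3$, and since $h$ and $\delta$ are comparable to $d$ on $\mathcal{K}$, the two statements follow from Corollary \ref{coro:betti} and Theorem \ref{theo:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main3}:]
The function $\lambda$ has a positive lower bound on every interior cone. Conversely, if $\epsilon < n/(n+1)$ then $\lambda > \epsilon$ on some full-dimensional interior cone. Thus (1) follows from Theorem \ref{theo:liberated} with $n=3$. For (2), choose $n \geq 6$ with $n/(n+1) > \epsilon$, and apply Proposition \ref{prop:manin} and Theorem \ref{theo:liberated} to the Fano model $X_{n}$ of Example \ref{exam:largen}.
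\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:total}:]
Choose a full-dimensional interior cone as in Theorem \ref{theo:main3}.(1). For $d$ large it contains $\gg d$ integral classes with $4h + 3\delta = d$, and each of them contributes $\gg q^{d} d/\log d$ curves.
\end{proof}

\end{document}
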